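\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\title{Jack cumulants, increasing forests\\ and positivity in the $b$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the polynomials in the $b$-conjecture of Goulden and Jackson always have integer coefficients, and that these are nonnegative when the three indexing partitions have few small parts. In particular, the $b$-conjecture holds for the degree distributions of almost all bipartite maps, and both it and the Matching-Jack conjecture hold whenever all parts exceed an absolute constant.
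\end{abstract}

\section{Introduction}

\textit{Jack polynomials} $J_\theta$ are symmetric functions depending on a parameter $\alpha=1+b$, which interpolate between Schur functions ($b=0$) and zonal polynomials ($b=1$). They are orthogonal for the scalar product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$, and we write $j_\theta=\langle J_\theta,J_\theta\rangle$ (see \cite[VI.10]{Mac}). In 1996, Goulden and Jackson \cite{GJ} took three families of power sums $\pp,\qq,\rr$ and defined rational functions $c^\lambda_{\mu\nu}$ and $h^\lambda_{\mu\nu}$ of $b$ by
\begin{align}
\Phi:=\sum_\theta\frac{J_\theta(\pp)J_\theta(\qq)J_\theta(\rr)}{j_\theta}
&=\sum_{n\ge0}\ \sum_{\lambda,\mu,\nu\vdash n}\frac{c^\lambda_{\mu\nu}}{z_\lambda\alpha^{\ell(\lambda)}}\,p_\lambda q_\mu r_\nu,\notag\\
\log\Phi&=\sum_{n\ge1}\ \sum_{\lambda,\mu,\nu\vdash n}\frac{h^\lambda_{\mu\nu}}{\alpha n}\,p_\lambda q_\mu r_\nu. \label{def:h}
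\end{align}
The \emph{$b$-conjecture} states that $h^\lambda_{\mu\nu}\in\N[b]$, and the \emph{Matching-Jack conjecture} states that $c^\lambda_{\mu\nu}\in\N[b]$.

\subsection{Connections to maps}

At $b=1$, the coefficient $h^\lambda_{\mu\nu}$ counts rooted bipartite maps with $n$ edges, on all surfaces, whose faces, black vertices and white vertices have degree distributions $\lambda,\mu,\nu$. At $b=0$ it counts the orientable ones. The Euler characteristic of these maps is $2-N$, where
\[N:=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).\]
The $b$-conjecture therefore says that $b$ records some measure of non-orientability.

Do\l\k{e}ga and F\'eray \cite{DF1,DF2} proved that $c^\lambda_{\mu\nu}$ and $h^\lambda_{\mu\nu}$ lie in $\mathbb{Q}[b]$. Ben Dali \cite{BD2} proved that $c^\lambda_{\mu\nu}\in\Z[b]$. Positivity is known for marginal sums. After work of La Croix \cite{LC}, Chapuy and Do\l\k{e}ga \cite{CD} proved it when two partitions are prescribed and only the length of the third is recorded (see \cite{BD1} for the coefficients $c$). With all three partitions prescribed, the infinite families settled so far have, to our knowledge, either $N\le1$ or one partition of a very special shape, such as $(n)$ or $(2,1^{n-2})$ \cite{GJ,KV,CD}.

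\subsection{Connections to Macdonald and LLT cumulants}

Do\l\k{e}ga and F\'eray introduced Jack cumulants in order to control the logarithm in \eqref{def:h}. Macdonald cumulants \cite{Do} and LLT cumulants \cite{DK} grew out of that project, and the $b$-conjecture is their original motivation. For those cumulants, positivity has been obtained from expansions over trees, as in Kowalski's formula for the complete graph \cite{Ko}. We also use an expansion over forests, but ours has signs, and positivity comes from an estimate.

\begin{definition}
A triple $\lambda,\mu,\nu\vdash n$ is \emph{$K$-sparse} if each of the three partitions has at most $n^{1/30}$ parts smaller than $K$. There is no condition on the other parts.
\end{definition}

Our main result proves the $b$-conjecture for sparse triples, with positivity in the finer basis considered by La Croix.

\begin{thm}\label{thm:pos}
There is an absolute constant $K$ such that, for every $n\ge K$ and every $K$-sparse triple $\lambda,\mu,\nu\vdash n$,
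\begin{equation}\label{eq:main}
h^\lambda_{\mu\nu}=\sum_{0\le i\le N/2}h_i\,b^{N-2i}(1+b)^i\qquad\text{with all }h_i\in\N.
\end{equation}
In particular $h^\lambda_{\mu\nu}\in\N[b]$.
\end{thm}

The integrality half of the conjecture needs no hypothesis.

\begin{thm}\label{thm:int}
For all $\lambda,\mu,\nu\vdash n$ we have $h^\lambda_{\mu\nu}\in\Z[b]$.
\end{thm}

\begin{cor}\label{cor}
If all parts of $\lambda,\mu,\nu$ are at least $K$, then $h^\lambda_{\mu\nu}$ and $c^\lambda_{\mu\nu}$ both lie in $\N[b]$.
\end{cor}

A uniform random permutation has on average at most $1+\log K$ cycles shorter than $K$. Orientable bipartite maps are encoded by transitive pairs of permutations, and almost all pairs are transitive. So Theorem~\ref{thm:pos} covers the degree distributions of all but a fraction $O(n^{-1/30})$ of the rooted orientable bipartite maps with $n$ edges.

We do not prove the two conjectures in full. Positivity remains open for triples with many small parts, which include the triples of bounded genus and most triples under the uniform measure on partitions. We also give no natural statistic on maps, and no explicit value of $K$.

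The main idea is to deduce the signs of the coefficients from the position of the zeros. We show that $h^\lambda_{\mu\nu}$ does not vanish when $\re(\alpha+1/\alpha)>2$, because there the one-row and one-column terms of $\Phi$ dominate all others. At $\alpha=1$ this kind of domination is well known from character bounds for symmetric groups \cite{LS}, and zeros on the circle $|\alpha|=1$ have been observed for moments of $\beta$-ensembles \cite{WF}. The difficulty is to bound Jack characters at complex $\alpha$, where neither orthogonality nor a Murnaghan--Nakayama rule helps. This is what the forests are for.

\section{Jack forests}

\subsection{The cumulant expansion}

A \emph{diagram} of size $n$ is a tuple $\Theta=(\theta^1,\dots,\theta^d)$ of nonempty partitions of total size $n$. We draw it as $d$ disjoint Young diagrams in the English convention. Rows and columns are taken inside the individual shapes, and $\Theta'$ is obtained by transposing each shape. For a cell $u$, let $a=a(u)$ be its arm, $l=l(u)$ its leg, and $t=t(u)$ the length of its column.

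Put $x=1/\alpha$ and
\[X_\Theta(\mu):=z_\mu x^{n-\ell(\mu)}[p_\mu]\prod_iJ_{\theta^i},\qquad
D_u:=(a+x(l+1))(a+1+xl),\qquad D_\Theta:=\prod_uD_u.\]
The hook formula for $j_\theta$ reads $\prod_ij_{\theta^i}=\alpha^{2n}D_\Theta$. Fix $\lambda,\mu,\nu\vdash n$. Expanding the logarithm in \eqref{def:h} gives
\begin{equation}\label{eq:expansion}
h^\lambda_{\mu\nu}=\frac{n\,\alpha^N}{z_\lambda z_\mu z_\nu}\,f(x),\qquad
f=\sum_\Theta f_\Theta,\qquad
f_\Theta:=\frac{(-1)^{d-1}}{d}\cdot\frac{x\,X_\Theta(\lambda)X_\Theta(\mu)X_\Theta(\nu)}{D_\Theta}.
\end{equation}
For a single row, $X_{(n)}(\mu)=n!$ for every $\mu$, so its term is
\[f_0(x):=\frac{n!^2}{(x+1)(x+2)\cdots(x+n-1)}.\]
Jack polynomials satisfy the duality \cite[VI.10]{Mac}
\begin{equation}\label{eq:jackdual}
[p_\mu]J^{(\alpha)}_\theta=(-\alpha)^{|\theta|-\ell(\mu)}[p_\mu]J^{(1/\alpha)}_{\theta'},\qquad
j^{(\alpha)}_\theta=\alpha^{2|\theta|}j^{(1/\alpha)}_{\theta'},
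\end{equation}
which implies
\begin{equation}\label{eq:dual}
f_\Theta(x)=(-x)^Nf_{\Theta'}(1/x).
\end{equation}

\subsection{Forests corresponding to a diagram}

\begin{definition}
A \emph{forest} on $\Theta$ is a choice, for every cell $u=(i,j)$, of one of the following options.
\begin{enumerate}
\item The cell $u$ is a root, with weight $1$.
\item Its parent is its left neighbor $(i,j-1)$, with weight $a+1+xl$.
\item Its parent is a cell $(i',j)$ with $i'>i$, or a cell $(i',j-1)$ with $i'<i$, with weight $-x$.
\end{enumerate}
Parents lie in the same shape as $u$. The \emph{weight} $\wt(F)$ of a forest is the product of the chosen weights, and its \emph{type} is the partition formed by the sizes of its components.
\end{definition}

Order the cells of each shape by columns from left to right, and from bottom to top within a column. Parents precede their children, so we do obtain increasing forests. The next formula is a rewriting of that of Knop and Sahi; related power-sum expansions appear in \cite{HW}.

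\begin{lem}\label{lem:forest}
$X_\Theta(\mu)=z_\mu\sum_F\wt(F)$, where the sum runs over the forests on $\Theta$ of type $\mu$.
\end{lem}

\begin{proof}
It suffices to treat one shape $\theta$. Let $B(u)$ be the set of parents in option~3, and let $u^-$ be the left neighbor of $u$. By \cite{KS}, $J_\theta$ is the generating function of the fillings $T:\theta\to\{1,2,\dots\}$ with $T(u)\ne T(v)$ for all $v\in B(u)$, where each cell with $T(u)=T(u^-)$ contributes a factor $\alpha(a+1)+l+1$.

If this condition holds for the cells preceding $u$, then the entries in $B(u)\cup\{u^-\}$ are pairwise distinct. Hence the weight of an arbitrary filling, which is zero when the condition fails, equals
\[\prod_u\Big(1+\big(\alpha(a+1)+l\big)[T(u)=T(u^-)]-\sum_{v\in B(u)}[T(u)=T(v)]\Big).\]
Expanding the product selects a forest. Summing over the fillings that are constant on its components gives $p_\mu$, where $\mu$ is the type. It remains to multiply each of the $n-\ell(\mu)$ edge weights by $x$.
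\end{proof}

\subsection{Forest inequalities}

From now on
\[\rho:=n^{-1/2},\qquad M:=n^{1/30},\]
and $x$ is a complex number with $\rho\le|x|\le100$ unless stated otherwise. The letters $C$ and $c_0$ denote positive absolute constants that may change from line to line.

Put $w_u:=a+1+|x|l$, and let $e_u$ be the sum of the absolute values of the weights in options 2 and~3. Then
\begin{equation}\label{eq:e}
e_u\le a+1+|x|(t+l),\qquad\text{and}\quad e_u=|x|l\ \text{ in the first column of a shape.}
\end{equation}
Given a cutoff $1\le y\le n$, define
\[\bar w_u:=\min(w_u,y),\qquad \phi_u:=y/\bar w_u,\qquad
\gamma_u:=\phi_u^{1/12}(e_u+250\bar w_u),\qquad \beta_u:=\gamma_u^3/|D_u|.\]
Call a component of a forest \emph{big} if it has at least $24$ cells or contains a cell with $w_u\ge y$. The factor $z_\mu$ in Lemma~\ref{lem:forest} can cost as much as $n$ per component. The next lemma spreads this cost over the cells.

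\begin{lem}\label{lem:big}
Let $S$ be a set of cells that contains all possible parents of its elements. Then
\[\sum_F|\wt(F)|\,y^{\mathrm{big}(F)}\le\prod_{u\in S}\gamma_u,\]
where $F$ runs over the forests on $S$ and $\mathrm{big}(F)$ is the number of big components.
\end{lem}

\begin{proof}
Fix $F$. For $0<s<y$, let $L_s=\{u\in S:\bar w_u\le s\}$. Let $R_s$ be the number of roots of big components in $L_s$, and let $E_s$ be the number of edges with parent in $L_s$ and child outside it. A big component rooted in $L_s$ either contains such an edge, or lies in $L_s$ and has at least $24$ cells. So $R_s\le|L_s|/24+E_s$. We also have $R_s\le|L_s|$. Averaging the two bounds with weights $23/24$ and $1/24$ gives
\[R_s\le\tfrac1{12}|L_s|+\tfrac{23}{24}E_s.\]
Integrating against $ds/s$ and exponentiating, we get
\[\prod_{u\text{ root of a big component}}\phi_u\ \le\ \prod_{u\in S}\phi_u^{1/12}
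\prod_{u\text{ with parent }v}\max\big(1,\bar w_u/\bar w_v\big)^{23/24}.\]

Now write $y=\bar w_u\phi_u$ at each root of a big component, apply this inequality, and sum over the options of each cell independently. Being a root contributes at most $\bar w_u$. Option~2 gets no extra factor, since $w_{u^-}\ge w_u$. The parents $v$ in option~3 lie in two columns, the legs within a column are distinct, and $w_v\ge1+|x|l(v)$. So the parents with $\bar w_v<\bar w_u$ contribute at most
\[2\sum_{\substack{i\ge0\\1+|x|i<\bar w_u}}|x|\Big(\frac{\bar w_u}{1+|x|i}\Big)^{23/24}
\le2\bar w_u^{23/24}\big(|x|+24\bar w_u^{1/24}\big)\le248\bar w_u.\]
All other parents together contribute at most $e_u$.
\end{proof}

Call a cell \emph{regular} if $|D_u|\ge\frac14(a+|x|(l+1))w_u$. Every cell is regular when $\re x\ge0$. For arbitrary $x$, a cell is regular when $|x|(l+1)\le1/3$.

\begin{lem}\label{lem:cell}
\begin{enumerate}
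\item[(A)] A regular cell satisfies $\beta_u\le Cn\,(w_u/n)^{1/4}\,(t/(l+1))^3$.
\item[(B)] The product of $t/(l+1)$ over any set of cells in a column of length $t$ is at most $e^t$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\min(1,|x|)(l+1)\le w_u\le100n$. Hence $\phi_u\le Cn/w_u$ and, by \eqref{eq:e}, $e_u+250\bar w_u\le Cw_ut/(l+1)$. For (A) it is therefore enough to show that
\[\frac{n^{1/4}w_u^{7/4}}{a+|x|(l+1)}\le Cn(w_u/n)^{1/4}.\]
If the denominator is at least $1$, then it is at least $w_u/2$, and the left side is at most $2n(w_u/n)^{3/4}$. Otherwise $1\le w_u\le2$ and the denominator is at least $\rho$, so the left side is at most $Cn^{3/4}$. Both bounds suffice. For (B), each factor is at least $1$, and the product over the whole column is $t^t/t!$.
\end{proof}

\section{Long rows and long columns}

\subsection{Diagrams with a very long row}

\begin{prop}\label{prop:edge}
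Let the triple be $24$-sparse. Suppose that $\Theta$ has a row $R$ of length $n-k$ with $1\le k\le n/500$, and that all cells outside $R$ are regular. Then
\[|f_\Theta|\le|f_0|\,\big(C(k/n)^{1/4}\big)^k\,(24M)^{3\min(2k,M)}.\]
\end{prop}

\begin{proof}
The row $R$ is the first row of its shape. Let $m$ be the length of the second row of that shape, or $m=1$ if there is none. Thus $m\le k$. The \emph{tail} consists of the last $n-k-m$ cells of $R$, and the \emph{head} consists of the remaining $k+m\le2k$ cells of $\Theta$. All possible parents of head cells lie in the head. A tail cell is either a root or a child of its left neighbor, with weight $a+1$.

Fix a forest on the head, and call the component of the $m$-th cell of $R$ \emph{special}. Attaching exactly $i$ tail cells to it has weight $(n-k-m)!/(n-k-m-i)!$. The remaining tail cells form a single row. By Lemma~\ref{lem:forest} for one row, their forests of type $\pi$ have total weight $(n-k-m-i)!/z_\pi$. So the completions of our forest contribute
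\[(n-k-m)!\sum_\pi z_\mu/z_\pi\]
times its weight to $X_\Theta(\mu)$. Here $\pi$ is obtained from $\mu$ by removing the sizes of the non-special components, and then one more part.

Removing a part $i$ divides $z$ by $i$ times the current multiplicity of $i$. This factor is always at most $n$, and it is at most $24M$ if $i<24$. The sum of these factors over all choices of the last part is also at most $n$.

Take $y=n/2$. The head cells in $R$ have $w_u\ge y$, so the special component is big. If the sum above is nonempty, there are at most $\min(2k,M)$ components that are not big. Since $n=2y$, Lemma~\ref{lem:big} gives
\[|X_\Theta(\mu)|\le(n-k-m)!\,4^k(24M)^{\min(2k,M)}\prod_{u\in\text{head}}\gamma_u
\le C^k(n-k)!\,(24M)^{\min(2k,M)}\prod_{u\notin R}\gamma_u,\]
where we used $\gamma_u\le Cn$ for $u\in R$. The same bound holds for $\lambda$ and $\nu$.

At most $k$ cells of $R$ have a nonzero leg, and these satisfy $|x|(l+1)\le a/2$. Hence
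\[\prod_{u\in R}|D_u|\ge C^{-k}|D_{(n-k)}|\ge C^{-k}n^{-2k}|D_{(n)}|.\]
As $(n-k)!/n!\le(2/n)^k$ and $f_0=x\,n!^3/D_{(n)}$, we obtain
\[|f_\Theta|\le|f_0|\,(C/n)^k(24M)^{3\min(2k,M)}\prod_{u\notin R}\beta_u.\]
The $k$ cells outside $R$ have $w_u\le100k$, and their columns contain at most $2k$ cells in total. Lemma~\ref{lem:cell} finishes the proof.
\end{proof}

There are at most $C^k$ diagrams with a row of length $n-k$. Let $\Sigma_k$ be the sum of the resulting bounds on $|f_\Theta/f_0|$. For $k\le M^2$ we have $(k/n)^{1/4}M^6\le n^{-1/30}$, so $\Sigma_k\le(Cn^{-1/30})^k$. For $k\ge M^2$ we have $(24M)^{3M}\le C^k$, so $\Sigma_k\le(C(k/n)^{1/4})^k$. Fix an absolute constant $0<\varepsilon_0\le1/500$ with $C\varepsilon_0^{1/4}\le1/2$. Then, for large $n$,
\begin{equation}\label{eq:edge}
\sum_{1\le k\le\varepsilon_0n}\Sigma_k=O(n^{-1/30}),\qquad
\sum_{\sqrt n/20<k\le\varepsilon_0n}\Sigma_k\le e^{-c_0\sqrt n\log n}.
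\end{equation}

\subsection{The remaining diagrams}

\begin{prop}\label{prop:bulk}
For every $\varepsilon>0$ there are $K$ and $\delta>0$ with the following property. If $n$ is large, the triple is $K$-sparse, $\re x\ge0$ and $\rho\le|x|\le1$, then
\[\sum_\Theta|f_\Theta(x)|\le n!\,e^{-\delta n}.\]
The sum runs over the diagrams with no row longer than $(1-\varepsilon)n$ and, in case $|x|>1-\varepsilon$, also no column longer than $(1-\varepsilon)n$.
\end{prop}

\begin{proof}
If $f_\Theta\ne0$, then $\Theta$ has at most $\ell(\lambda)\le n/K+M$ shapes. The number of $d$-tuples of partitions of total size $n$ is at most $e^{C\sqrt{dn}}$. So there are $e^{o(n)}$ nonzero terms as $K,n\to\infty$, and it suffices to bound each term by $n!\,e^{-2\delta n}$, for one $\delta>0$, all large $K$, and $n\ge K^2$.

Suppose this is impossible. Then there is a sequence of examples with $K\to\infty$ and $n\ge K^2$, along which $\frac1n\log(|f_\Theta|/n!)$ tends to some $L\in[0,\infty]$. After passing to a subsequence, we may assume that $|x|\to x_\infty$, that the length of the $i$-th longest row divided by $n$ tends to $\xi_i$, and that the length of the $i$-th longest column divided by $n$ tends to $\eta_i$. These are the Thoma parameters familiar from \cite{VK}. Put
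\[\xi=\sum_i\xi_i,\qquad\eta=\sum_i\eta_i,\qquad H=-\sum_i\xi_i\log\xi_i-\sum_i\eta_i\log\eta_i\in[0,\infty].\]

Take $y=n/K$, so that $\sqrt n\le y=o(n)$. We have $z_\mu\le n^{\ell(\mu)}=(Ky)^{\ell(\mu)}$, and all but at most $M$ components of a forest of type $\mu$ are big. Lemmas~\ref{lem:forest} and~\ref{lem:big} give $|X_\Theta(\mu)|\le K^{\ell(\mu)}n^M\prod_u\gamma_u$. Therefore
\[|f_\Theta|\le e^{o(n)}\prod_u\beta_u.\]
We estimate this product in three pieces. Until \eqref{eq:L} we use only that $\re x\ge0$ and $\rho\le|x|\le100$.

\emph{A row of length $m$.} By \eqref{eq:e},
\[e_u+250\bar w_u\le(a+1+250y)(1+t/y),\]
and the lengths $t$ add up to at most $n$ along the row. So the product of these factors is at most $e^Km!\binom{n+250y}{n}=m!\,e^{o(n)}$. Moreover $\prod\phi_u\le\prod\max(1,y/(a+1))\le e^y$ and $\prod|D_u|\ge\rho\,(m-1)!\,m!$. Hence the row contributes
\[\prod\beta_u\le m!\,e^{o(n)}.\]

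\emph{A column of length $m$, when $x_\infty>0$.} Now
\[e_u+250\bar w_u\le\big(|x|(m+l)+250y\big)\big(1+(a+1)/y\big),\]
and the numbers $a+1$ add up to at most $n$ along the column. The product of these factors is at most $e^{o(n)}|x|^m(2m)!/m!\le e^{o(n)}(4|x|)^mm!$. In the first column of a shape, \eqref{eq:e} lets us drop the factor $4^m$. Moreover $\prod\phi_u=e^{o(n)}$ and $\prod|D_u|\ge|x|^{2m-1}m!\,(m-1)!$. Hence the column contributes
\[\prod\beta_u\le e^{o(n)}\,64^m|x|^mm!,\]
and the factor $64^m$ is absent for a first column. The longest column can be taken to be a first column.

\emph{The rest.} Fix $s$. Select the $s$ longest rows and, if $x_\infty>0$, the $s$ longest columns. At most $s^2$ cells are selected twice, and each has $\beta_u\ge n^{-C}$, so they do not matter. The unselected cells number $(\omega_s+o(1))n$ for some $\omega_s\ge0$. For large $n$ they satisfy $w_u\le\zeta_sn$, where $\zeta_s\to0$ as $s\to\infty$. The columns meeting them contain at most $(s\xi_{s+1}+o(1))n$ selected cells. By Lemma~\ref{lem:cell}, they contribute at most
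\[\big(Cn\zeta_s^{1/4}\big)^{\#\{\text{unselected cells}\}}\,e^{3s\xi_{s+1}n+o(n)}.\]

We multiply the three estimates and apply Stirling's formula. For $x_\infty>0$ this gives
\[L\le\sum_{i\le s}\xi_i\log\xi_i+\sum_{i\le s}\eta_i\log(x_\infty\eta_i)+(\eta-\eta_1)\log64+3s\xi_{s+1}+\omega_s\log\big(C\zeta_s^{1/4}\big).\]
For $x_\infty=0$ the same bound holds without the terms involving $\eta$. Let $s\to\infty$, and note that $s\xi_{s+1}\to0$. Since $L\ge0$, the last term forces $\omega_s\to0$. If $x_\infty=0$, we get $\xi=1$ and $L\le-H$. This is negative because $\xi_1<1$, a contradiction. So $x_\infty>0$, $\xi+\eta=1$, and
\begin{equation}\label{eq:L}
L\le-H+\eta\log x_\infty+(\eta-\eta_1)\log64.
\end{equation}

If $\eta_1=1$, then $x_\infty\le1-\varepsilon$ by hypothesis, and $L<0$. So $\xi_1,\eta_1<1$ and $H>0$. If $x_\infty\le1/64$, then again $L<0$. Otherwise we may also apply \eqref{eq:L} to $\Theta'$ and $1/x$. By \eqref{eq:dual} and $N/n\to1$, this gives \eqref{eq:L} with $\xi-\xi_1$ in place of $\eta-\eta_1$. Thus
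\[L\le-H+3\log4\cdot\min(\xi-\xi_1,\eta-\eta_1).\]

This is negative if $\xi=0$ or $\eta=0$, so assume that both are positive. A probability distribution with largest mass $p$ has entropy at least $(1-p)\log4$. For $p\le1/2$ this holds because the entropy is at least $\log(1/p)$, and for $p\ge1/2$ it follows from the concavity of the binary entropy. Apply this to the distributions $(\xi,\eta)$, $(\xi_i/\xi)_i$ and $(\eta_i/\eta)_i$. The chain rule for entropy gives
\[H\ge\log4\cdot\big(\min(\xi,\eta)+(\xi-\xi_1)+(\eta-\eta_1)\big)>3\log4\cdot\min(\xi-\xi_1,\eta-\eta_1).\]
Hence $L<0$ in every case, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:int}}

This section is independent of the previous two, apart from \eqref{eq:jackdual}. Like Ben Dali \cite{BD2}, we start from the operators of Chapuy and Do\l\k{e}ga and invert a unitriangular matrix. The new point is to carry logarithmic derivatives through a scalar product. Mellit \cite{Me} uses a closure property of a similar kind for Macdonald kernels.

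Call a series \emph{integral} if its coefficients lie in $\Z[b]$. Let $p_i^\perp=\alpha i\,\partial/\partial p_i$ be the adjoint of multiplication by $p_i$. The Leibniz rule gives the following principle.

\begin{itemize}
\item[$(*)$] If $P$ and all $p_i^\perp\log Z$ are integral, then $Z^{-1}W(PZ)$ is integral for every word $W$ in the operators $p_i$ and $p_i^\perp$. The same holds modulo terms of $\qq$-degree at least $n$.
\end{itemize}

Here $q_i$ has degree $i$. Let $\mathrm{ct}(i,j)=\alpha(j-1)-(i-1)$ be the content of a cell. Let $G(z)=g_1+g_2z+\dots+g_mz^{m-1}$, where the $g_i$ are variables of $g$-degree $1$ and $m$ is as large as needed. Put
\[\tau=\sum_\theta\frac{J_\theta(\pp)J_\theta(\qq)}{j_\theta}\prod_{u\in\theta}G(\mathrm{ct}(u)),\qquad
T=\sum_\theta\frac{J_\theta(\rr)}{j_\theta}\prod_{u\in\theta}G(\mathrm{ct}(u)).\]
Then $\tau=\langle\Phi,T\rangle$, with the scalar product taken in $\rr$.

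\begin{lem}\label{lem:tau}
The series $p_i^\perp\log\tau$ and $U_i:=r_i^\perp\log T$ are integral.
\end{lem}

\begin{proof}
First take $G=(z+v_1)\cdots(z+v_{m-1})$. Chapuy and Do\l\k{e}ga \cite{CD} prove that $q_i^\perp\tau=B_i\tau$. Here $B_i$ is an explicit, locally finite $\Z[b,v_1,\dots,v_{m-1}]$-linear combination of words in the $p_j$ and $p_j^\perp$, and it raises the degree by $i$.

Suppose that the terms of $\log\tau$ of size less than $n$ have integral $p_j^\perp$-derivatives. By $(*)$, the terms of size $n$ have integral $q_i^\perp$-derivatives, since these have $\qq$-degree $n-i$. The symmetry of $\tau$ in $\pp$ and $\qq$ completes the induction.

The elementary symmetric polynomials freely generate the symmetric polynomials in the $v_i$ over $\Z$, and the terms of size $n$ are homogeneous of degree $n$ in $g$. So the result holds for general $G$. Finally, $T$ is obtained from $\tau$ by setting $q_i=\delta_{i,1}$ and renaming $\pp$.
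\end{proof}

\begin{lem}\label{lem:tri}
For $\nu,\pi\vdash n$, let $A_{\nu\pi}$ be the coefficient of $g_1^{n-\ell(\pi)}g_{\pi_1}g_{\pi_2}\cdots$ in $T_\nu:=\langle r_\nu,T\rangle$. The matrix $(A_{\nu\pi})$ is invertible over $\Z[b]$.
\end{lem}

\begin{proof}
We have $T_\nu=r_\nu^\perp T|_{\rr=0}$, so $A_{\nu\pi}\in\Z[b]$ by $(*)$. With $\bar\pi=(\pi_1-1,\pi_2-1,\dots)$,
\[A_{\nu\pi}=\sum_{\theta\vdash n}\frac{\langle r_\nu,J_\theta\rangle}{j_\theta}\,m_{\bar\pi}\big(\mathrm{ct}(u):u\in\theta\big),\]
where $m_{\bar\pi}$ is the monomial symmetric polynomial. By \eqref{eq:jackdual},
\[A_{\nu\pi}(\alpha)=(-\alpha)^{\ell(\nu)-\ell(\pi)}A_{\nu\pi}(1/\alpha).\]
So $A_{\nu\pi}$ vanishes if $\ell(\pi)>\ell(\nu)$, and it is constant if $\ell(\pi)=\ell(\nu)$.

In the second case we evaluate at $\alpha=1$. There $A_{\nu\pi}$ is the coefficient of a fixed permutation of type $\nu$ in $m_{\bar\pi}$ of the Jucys--Murphy elements, and we can use a classical argument (see \cite{Mu}). We are counting factorizations into the minimal number $n-\ell(\nu)$ of transpositions. Each transposition therefore lies within one cycle, and each nontrivial cycle uses the Jucys--Murphy element of its largest entry. So $\bar\pi$ has at least as many nonzero parts as $\bar\nu$. Equality forces $\pi=\nu$, and then the factorization is unique. Hence the matrix is unitriangular in a suitable order.
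\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Since $\sum_ip_ip_i^\perp\log\Phi=\sum h^\lambda_{\mu\nu}p_\lambda q_\mu r_\nu$, it is enough to show that every $p_i^\perp\log\Phi$ is integral. Write
\[p_i^\perp\log\Phi=\sum_\nu P_\nu(\pp,\qq)\,r_\nu,\]
where $P_\nu$ has $\qq$-degree $|\nu|\ge1$. Assume by induction that $P_\nu$ is integral for all $i$ and all $|\nu|<n$. By the symmetry of $\Phi$, all $r_j^\perp\log\Phi$ are then integral in $\qq$-degree less than $n$.

For a series $P$ in $\pp,\qq,\rr,g$, put
\[\E[P]:=\langle P\Phi,T\rangle/\tau.\]
This operation is linear over series in $\pp,\qq,g$, and $\E[1]=1$. It is well defined because $\E[r_\nu]$ has $g$-degree at least $|\nu|$.

We claim that $\E[P]$ is integral in $\qq$-degree less than $n$ whenever $P$ is. By adjointness,
\[\E[r_jP]=\langle P\Phi,U_jT\rangle/\tau=\E[\widetilde P],\qquad\widetilde P:=\Phi^{-1}U_j^\perp(P\Phi),\]
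where $U_j^\perp$ is obtained from $U_j$ by replacing every $r_k$ with $r_k^\perp$. By Lemma~\ref{lem:tau} and $(*)$, the series $\widetilde P$ is integral in $\qq$-degree less than $n$. All its terms have positive $g$-degree, as do those of $U_j$. The claim follows by induction on the $g$-degree.

Now take the part of $\qq$-degree $n$ in the identity
\[p_i^\perp\log\tau=\E[p_i^\perp\log\Phi]=\sum_\nu P_\nu\,\E[r_\nu].\]
The left side is integral by Lemma~\ref{lem:tau}. The terms with $|\nu|<n$ are integral by the claim. The remaining terms add up to $\sum_{\nu\vdash n}P_\nu T_\nu$, which is therefore integral. By Lemma~\ref{lem:tri}, each $P_\nu$ with $\nu\vdash n$ is integral.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Theorem~\ref{thm:int} and \eqref{eq:dual}, $h^\lambda_{\mu\nu}$ is a polynomial in $\alpha$ with integer coefficients, and it is unchanged under $P(\alpha)\mapsto(-\alpha)^NP(1/\alpha)$. Hence it has an expansion \eqref{eq:main} with $h_i\in\Z$, and $f$ is a polynomial in $x$ of degree at most $N\le n$. We will show that
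\begin{equation}\label{eq:goal}
f(0)>0,\qquad\text{and}\qquad f(x)\ne0\ \text{ if }\ 0<|x|\le1\ \text{ and }\ \re(x+1/x)>2.
\end{equation}

Call a diagram \emph{wide} if it has a row longer than $(1-\varepsilon_0)n$, and \emph{tall} if its transpose is wide. For large $n$, no diagram is both. Let $\delta_0\le1$ be given by Proposition~\ref{prop:bulk} for $\varepsilon=\varepsilon_0$, and put $\kappa=\delta_0/4$. Apply that proposition a second time, with $\varepsilon=\min(\varepsilon_0,1-e^{-\kappa})$. Choose $K\ge24$ large enough for both applications, and let $n$ be large. Then $N\ge n/2$. Note that
\[n!/(n+1)\le|f_0(x)|\le n\cdot n!\qquad\text{for }\re x\ge0,\ |x|\le2.\]

\emph{Step 1: away from $0$ and from the unit circle.} Let $\re x\ge0$ and $\rho\le|x|\le e^{-\kappa}$. The wide diagrams contribute $f_0(1+o(1))$ by \eqref{eq:edge}. All other diagrams contribute at most $n!\,e^{-\delta n}$, by the second application of Proposition~\ref{prop:bulk}. Hence, uniformly in this region,
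\begin{equation}\label{eq:asym}
f(x)=f_0(x)(1+o(1)).
\end{equation}

\emph{Step 2: near $x=1$.} Let $V$ be the sum of $f_\Theta$ over the wide diagrams, plus half the sum over the diagrams that are neither wide nor tall. By \eqref{eq:dual},
\[f(x)=V(x)+(-x)^NV(1/x).\]
Consider the region $\re x>0$, $|\log|x||<2\kappa$. There the second sum in $V$ is at most $n!\,e^{-\delta_0n/2}$. This follows from the first application of Proposition~\ref{prop:bulk}, combined with \eqref{eq:dual} when $|x|>1$. So $V=f_0(1+o(1))$ there, by \eqref{eq:edge}. Cauchy's estimate gives
\[V'/V=f_0'/f_0+o(1)=O(\log n)\qquad\text{for }|\arg x|\le\pi/3,\ |\log|x||\le\kappa.\]

Let $x$ be a zero of $f$ in this smaller region. Since $V$ has real coefficients, $|V(x)|=|x|^N|V(1/\bar x)|$. The points $x$ and $1/\bar x$ lie on the same ray. Integrating $V'/V$ between them, we get
\[N\,\big|\log|x|\big|=O(\log n)\cdot\big|\log|x|\big|,\]
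so $|x|=1$. On the other hand, a point with $e^{-\kappa}\le|x|\le1$ and $\re(x+1/x)>2$ has $|\arg x|\le\pi/3$ and $|x|<1$. It is therefore not a zero.

\emph{Step 3: near $x=0$.} Individual terms $f_\Theta$ have poles at $0$ and on the negative axis, so here we use that $f$ is a polynomial. By \eqref{eq:asym}, $|f|\le2n\cdot n!$ on the disc $|x-\frac14|\le\frac14-\rho$. The maximum principle outside this disc gives
\[|f(x)|\le2n\cdot n!\,\Big(\frac{1/4+4\rho}{1/4-\rho}\Big)^n\le n!\,e^{C\sqrt n}\qquad\text{for }|x|\le4\rho.\]

Let $f_1$ be the sum of $f_\Theta$ over the diagrams with a row of length $n-k$, where $0\le k\le\sqrt n/20$. On the whole annulus $\rho\le|x|\le4\rho$, the cells outside that row have $|x|(l+1)\le1/5$, so they are regular. Thus $f_1$ is holomorphic on the annulus, and $f_1=f_0(1+o(1))$ there by \eqref{eq:edge}. Note also that $|f_0|=(1+o(1))\,n\cdot n!$ for $|x|\le4\rho$.

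The holomorphic function $f-f_1$ is therefore bounded by $n!\,e^{C\sqrt n}$ on the annulus. On the part of the annulus with $\re x\ge0$, it is bounded by $n!\,e^{-c_0\sqrt n\log n}$, by the second estimate in \eqref{eq:edge} and Proposition~\ref{prop:bulk}. Seen from any point of the circle $|x|=2\rho$, the right half of the boundary of the annulus has harmonic measure at least some $\omega>0$. By scale invariance, $\omega$ does not depend on $n$. The two-constants theorem \cite{Ra} gives
\[|f-f_1|\le n!\,\exp\big(C\sqrt n-\omega c_0\sqrt n\log n\big)=o(n!)\qquad\text{for }|x|=2\rho.\]
So \eqref{eq:asym} holds on this circle. By the maximum principle for $f/f_0-1$, it holds on the disc $|x|\le2\rho$. Since $\re(x+1/x)>2$ implies $\re x>0$, Steps 1--3 prove \eqref{eq:goal}.

\emph{Step 4: from zeros to coefficients.} Let $m=\lfloor N/2\rfloor$ and $Q(s)=\sum_ih_is^{m-i}$, so that
\[h^\lambda_{\mu\nu}=b^{N-2m}\alpha^m\,Q(\alpha+1/\alpha-2).\]
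The leading coefficient $h_0=nf(0)/(z_\lambda z_\mu z_\nu)$ of $Q$ is positive. Every complex number $s$ can be written as $x+1/x-2$ with $0<|x|\le1$. By \eqref{eq:goal}, $Q$ has no root with positive real part. A real polynomial with these two properties is a product of linear and quadratic factors with nonnegative coefficients. Hence all $h_i\ge0$.

This proves the theorem for $n$ larger than some $n_0$. Increasing $K$ only strengthens the sparseness hypothesis, so we may take $K>n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The statement for $h^\lambda_{\mu\nu}$ is a special case of Theorem~\ref{thm:pos}. Exponentiating \eqref{def:h} writes $c^\lambda_{\mu\nu}$ as a combination, with nonnegative rational coefficients, of products
\[\alpha^{\ell(\lambda)-d}\prod_{i=1}^dh^{\lambda^i}_{\mu^i\nu^i},\qquad d\le\ell(\lambda).\]
Here the $\lambda^i$, $\mu^i$, $\nu^i$ divide up the parts of $\lambda$, $\mu$, $\nu$. Each of these triples has size at least $K$ and no part smaller than $K$, so Theorem~\ref{thm:pos} applies to it. Thus $c^\lambda_{\mu\nu}$ has nonnegative coefficients, and they are integers by \cite{BD2}.
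\end{proof}

\end{document}
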